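\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\BS}{\textit{BS}}
\newcommand{\MF}{\textit{MF}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A Characterization of Bispecial Words \\ for All Interval Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Fix a permutation of $d$ intervals, and let $L$ be the set of finite words that code an orbit of some interval exchange with this permutation. For the exchange of two intervals, $L$ is the set of finite Sturmian words, and Fici proved that its bispecial words are the maximal internal factors of Christoffel words. We define Christoffel words for an arbitrary permutation and prove that this characterization holds for every $d$ and every permutation. We also determine the minimal forbidden words of $L$. For irreducible permutations, we show that $L$ has asymptotically $Cn^{d+1}$ words of length $n$, and we identify $C$. In particular, the number of three interval exchange words of length $n$ is asymptotic to $3n^4/(4\pi^2)$.
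\end{abstract}

\section{Introduction}

Sturmian words code the orbits of exchanges of two intervals. Their finite factors form a single language, that of binary balanced words, and the structure of this language is governed by its \emph{bispecial} words, which can be extended in more than one way on each side. Berstel and de Luca \cite{BeDel97} identified the palindromic ones with the words obtained by erasing the first and last letters of a primitive Christoffel word. Fici \cite{Fi12,Fi14} proved that one obtains all bispecial words by allowing non-primitive Christoffel words, and he deduced a description of the minimal forbidden words.

With more intervals, each permutation $\sigma$ of $d$ intervals gives a language $L_\sigma$, made of the finite codings of all interval exchanges with permutation $\sigma$. The language of a single interval exchange has been characterized by an \emph{order condition} on extensions of factors \cite{BeCh10,FHZ}, and the periodic codings are the words that cluster under the Burrows--Wheeler transform \cite{FZ13}. Less is known about the union $L_\sigma$. Ferenczi and Zamboni \cite{FZ25} showed that a finite word satisfying the order condition is produced by a generalised (non-linear) interval exchange, and that it belongs to $L_\sigma$ when $\sigma$ is the symmetric permutation. We know of no description of the bispecial words of $L_\sigma$ for $d\ge3$.

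Our main result (Theorem \ref{theor:main}) extends Fici's theorem to every $d$ and every $\sigma$, with no further hypothesis: $w$ is bispecial in $L_\sigma$ if and only if $xwy$ is a Christoffel word for $\sigma$, for some letters $x,y$. Here a Christoffel word codes an orbit of a discrete interval exchange that joins two left endpoints, or two right endpoints, of the exchanged intervals. The proof rests on a membership criterion (Theorem \ref{theor:order}) that extends the result of \cite{FZ25} to all permutations: besides the order condition, the only obstructions are factors of length two. The same tools give the minimal forbidden words (Theorem \ref{theor:mf}).

We then count words. There are asymptotically $n^3/\pi^2$ Sturmian words of length $n$ \cite{Lip82,Mig91}. For the symmetric exchange of three intervals, Ambro\v{z}, Frid, Mas\'akov\'a and Pelantov\'a \cite{AFMP} placed the number of words of length $n$, divided by $n^4$, between $1/(3\pi^2)+o(1)$ and $2/\pi^2+o(1)$. We obtain an asymptotic formula for every irreducible permutation (Theorem \ref{theor:asym}). For the symmetric permutations on $2,3,4,5$ letters it reads
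\[
\frac{n^3}{\pi^2},\qquad \frac{3n^4}{4\pi^2},\qquad \frac{7n^5}{3\pi^4},\qquad \frac{15n^6}{32\pi^4}.
\]
This count uses classical results on translation surfaces, which we state. The characterizations are elementary and self-contained.

Sec.~\ref{sec:wsf} fixes notation. Sec.~\ref{sec:Ch} contains the membership criterion and the main theorem. Sec.~\ref{sec:En} is devoted to enumeration and Sec.~\ref{sec:MF} to minimal forbidden words.

\section{Words and special factors}\label{sec:wsf}

Throughout, $\Sigma$ is an alphabet of $d\ge2$ letters and $\N=\{0,1,2,\dots\}$. We write $w=w_1\cdots w_n$ for a word of length $n=|w|$, and $\epsilon$ for the empty word. The Parikh vector $P(w)\in\N^\Sigma$ counts the occurrences of each letter in $w$. For $\lambda\in\R^\Sigma$, $|\lambda|$ is the sum of the coordinates of $\lambda$. An integer $k$ with $1\le k\le n$ is a period of $w$ if $w_1\cdots w_{n-k}=w_{k+1}\cdots w_n$. If $x,y$ are letters, $w$ is the maximal internal factor of $xwy$. For a set of words $X$, we let $X(n)$ be the number of its words of length $n$.

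Let $L$ be a language closed under taking factors. A word $w$ is left special in $L$ if $xw\in L$ for at least two letters $x$. It is right special if $wy\in L$ for at least two letters $y$, and bispecial if both properties hold. A minimal forbidden word is a word outside $L$ whose proper factors all belong to $L$.

\section{Interval exchange words and Christoffel words}\label{sec:Ch}

As in \cite{FZ25}, a \emph{permutation} is a pair $\sigma=(<_D,<_A)$ of total orders on $\Sigma$, the departure and arrival orders. It is \emph{symmetric} if each order is the reverse of the other. Define linear forms on $\R^\Sigma$ by
\[
\gamma_c(\lambda)=\sum_{e<_Dc}\lambda_e,\qquad
\beta_c(\lambda)=\sum_{e<_Ac}\lambda_e,\qquad
\tau_c=\beta_c-\gamma_c,\qquad \tau_w=\sum_{k=1}^{|w|}\tau_{w_k}.
\]
For $\lambda\ge0$, the \emph{interval exchange} $T_\lambda$ is the bijection of $[0,|\lambda|)$ that translates each $I_c=[\gamma_c,\gamma_c+\lambda_c)$ onto $J_c=[\beta_c,\beta_c+\lambda_c)$. Given a point $\xi_0$, put $\xi_k=T_\lambda^k\xi_0$. We say that $w=w_1\cdots w_n$ \emph{leads from $\xi_0$ to $\xi_n$} if $\xi_{k-1}\in I_{w_k}$ for $1\le k\le n$. In that case
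\[
\xi_k=\xi_0+\tau_{w_1\cdots w_k}\in J_{w_k}\qquad(1\le k\le n).
\]
We let $L=L_\sigma$ be the set of words that arise in this way for some $\lambda$ and $\xi_0$. We denote by $\BS$ and $\MF$ its sets of bispecial words and of minimal forbidden words.

If $\lambda\in\N^\Sigma$, then $T_\lambda$ permutes the integers of $[0,|\lambda|)$, and is called \emph{discrete}. Let $O$ be a periodic orbit of any interval exchange. Numbering its points $0,1,2,\dots$ from left to right turns it into a discrete exchange with a single cycle and lengths $\#(O\cap I_c)$. We call this the \emph{restriction} to $O$.

Let $C(w)$ be the set of pairs $(\lambda,\xi_0)$ such that $\lambda>0$, $0<\xi_0<|\lambda|$, and $\xi_{k-1}$ is interior to $I_{w_k}$ for $1\le k\le n$. This set is defined by strict linear inequalities, so it is an open convex cone. It is non-empty exactly when $w\in L$: move $\xi_0$ slightly to the right, then make the zero lengths slightly positive. In particular, $L$ does not change if only generic lengths are allowed. Moreover, $xwy\in L$ if and only if $C(w)$ has a point with $\xi_0$ interior to $J_x$ and $\xi_n$ interior to $I_y$.

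We use two symmetries. Reversing both orders reflects the interval and leaves $L$ unchanged. Exchanging the two orders inverts $T_\lambda$ and reverses all words.

For a letter $x$ placed to the left of a word, $x^-$ denotes its predecessor for $<_A$. For a letter $y$ placed to the right, $y^-$ denotes its predecessor for $<_D$.

\begin{lemma}\label{lem:convex}
Let $w\in L$.
\begin{enumerate}
\item The letters $x$ with $xw\in L$ form an interval for $<_A$. The letters $y$ with $wy\in L$ form an interval for $<_D$.
\item If $xwy$, $x^-wy$, $xwy^-$ and $x^-wy^-$ are in $L$, then $C(w)$ has a point with $\xi_0=\beta_x$ and $\xi_n=\gamma_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s<_Ac<_Ax$ and $sw,xw\in L$, then the form $\xi_0-\beta_c-\lambda_c/2$ takes both signs on $C(w)$. Hence it vanishes somewhere, and $cw\in L$. The right side is symmetric. For the second claim, the image of $C(w)$ under $(\xi_0-\beta_x,\xi_n-\gamma_y)$ is convex and meets the four open quadrants, so it contains the origin.\qed
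\end{proof}

\begin{definition}
A word satisfies the \emph{order condition} \cite{FHZ} if, whenever it has factors $xuy$ and $x'uy'$ with $x,x',y,y'\in\Sigma$ and $x<_Ax'$, one has $y\le_Dy'$. A word is \emph{admissible} if it has no factor $cb$, with $c,b\in\Sigma$, such that
\begin{equation}\label{eq:adm}
\{e\mid e\le_Ac\}\subseteq\{e\mid e<_Db\}\quad\text{or}\quad
\{e\mid e\ge_Ac\}\subseteq\{e\mid e>_Db\}.
\end{equation}
\end{definition}

If $\sigma$ is symmetric, every word is admissible. In that case the next theorem is due to Ferenczi and Zamboni \cite{FZ25}. The first two steps of the proof recover their realization by a generalised interval exchange.

\begin{theorem}\label{theor:order}
For every permutation $\sigma$, a word belongs to $L_\sigma$ if and only if it is admissible and satisfies the order condition.
\end{theorem}

\begin{proof}
The order condition is necessary because, for $x<_Ax'$, the interval $J_x$ lies to the left of $J_{x'}$, and reading $u$ translates points by the same amount. Admissibility is necessary because \eqref{eq:adm} makes $J_c$ and $I_b$ disjoint for all $\lambda$.

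Conversely, let $w$ have both properties. Every power $c^n$ of a letter is in $L$, as one sees by taking $\lambda_c$ large. So we assume that $w$ contains two different letters.

\smallskip\noindent\emph{Step 1: extension.}
We claim that $wy$ satisfies the order condition for some letter $y$. Let $u$ be the longest suffix of $w$ that also occurs earlier in $w$, and let $x$ be the letter preceding this suffix. The pairs of letters $(x',y')$ such that $x'uy'$ is a factor of $w$ form a chain for the product of $\le_A$ and $\le_D$, and they all have $x'\ne x$. Take for $y$ the second letter of the greatest pair with $x'<_Ax$, or of the least pair if all have $x'>_Ax$. If there are no pairs, $u$ is a prefix of $w$, and we take the letter following it. In all cases $uy$ is a factor of $w$, and adding $(x,y)$ to the pairs leaves a chain.

A violation of the order condition in $wy$ must involve a suffix $x''vy$ that is not a factor of $w$, with $v$ occurring earlier in $w$. This forces $v=u$, which the choice of $y$ excludes. The claim follows. By symmetry and iteration, $w$ extends to a bi-infinite word $(w_k)_{k\in\mathbb Z}$ satisfying the order condition.

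\smallskip\noindent\emph{Step 2: a non-linear model.}
Order the integers $k$ by comparing first the futures $w_{k+1}w_{k+2}\cdots$ lexicographically for $<_D$, then the pasts $w_kw_{k-1}\cdots$ lexicographically for $<_A$, and finally the integers themselves. Choose points $p_0,\dots,p_n\in(0,1)$ in this order. Then:
\begin{itemize}
\item $w_{k+1}<_Dw_{l+1}$ implies $p_k<p_l$;
\item $w_k<_Aw_l$ implies $p_k<p_l$, by the order condition;
\item if $w_{k+1}=w_{l+1}$, then $p_k<p_l$ if and only if $p_{k+1}<p_{l+1}$.
\end{itemize}
Hence we can cut $(0,1)$ into open intervals $I'_c$ in the order $<_D$, and into open intervals $J'_c$ in the order $<_A$, with $p_{k-1}\in I'_{w_k}$ and $p_k\in J'_{w_k}$. We can also choose a map $T$ that is an increasing homeomorphism from each $I'_c$ onto $J'_c$, with $Tp_{k-1}=p_k$ for $1\le k\le n$.

\smallskip\noindent\emph{Step 3: finding lengths.}
Consider the following directed graph. Its vertices are the components of $(0,1)\setminus\{p_1,\dots,p_{n-1}\}$. Its edges are the components $E$ of $\bigcup_cI'_c\setminus\{p_0,\dots,p_{n-1}\}$. The edge $E$ goes from the vertex containing $E$ to the vertex containing $TE$.

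Suppose that every edge lies on a directed cycle. Adding cycles gives positive weights on the edges such that inflow equals outflow at each vertex. Give $E$ and $TE$ the weight of $E$ as their new length. Each of $p_1,\dots,p_{n-1}$ then receives the same coordinate from the intervals $E$ as from the intervals $TE$. So we obtain an interval exchange in which $w$ leads from $p_0$ to $p_n$, and $w\in L$.

Suppose instead that some edge lies on no cycle, and let $U$ be the union of the vertices reachable from its head. Then $U$ contains some but not all vertices, and $T$ maps $U$ into $U$, up to finitely many points. Let $\chi_k^-,\chi_k^+\in\{0,1\}$ be the left and right limits at $p_k$ of the indicator function of $U$. Both sequences are non-decreasing in $k$, so one of them dominates the other. Thus all jumps of the indicator function have the same sign, and there is exactly one jump. Reflecting if necessary, $U=(p_k,1)$ up to finitely many points, for some $1\le k\le n-1$.

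Put $c=w_k$ and $b=w_{k+1}$. For $e>_Db$, the interval $I'_e$ lies to the right of $p_k$, hence so does $J'_e$, and $e>_Ac$. Therefore
\begin{equation}\label{eq:nested}
\{e\mid e\le_Ac\}\subseteq\{e\mid e\le_Db\}.
\end{equation}
Since $\chi_{k+1}^+=1$, we also have $p_{k+1}>p_k$, so $b\ge_Ac$. If $b\neq c$, then \eqref{eq:nested} shows that $cb$ is not admissible.

If $b=c$, let $w_r\cdots w_s$ be the maximal run of $c$'s containing $w_kw_{k+1}$. As $T$ is increasing on $I'_c$, we have $p_{r-1}<p_r<\dots<p_s$. If $r>1$, then $w_{r-1}<_Ac$, and $w_{r-1}c$ is not admissible by \eqref{eq:nested}. Otherwise $s<n$, so $c<_Dw_{s+1}$, and $cw_{s+1}$ is not admissible by \eqref{eq:nested}. Each case contradicts the hypothesis.\qed
\end{proof}

We can now define Christoffel words for any permutation.

\begin{definition}\label{def:chr}
A word $xwy$, with $x,y\in\Sigma$, is a \emph{lower Christoffel word} for $\sigma$ if:
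\begin{enumerate}
\item for some $\lambda\in\N^\Sigma$ with $\lambda_x,\lambda_y>0$, the word $w$ leads from $\beta_x$ to $\gamma_y$;
\item the letters $x^-$ and $y^-$ exist, and $x^-w$ and $wy^-$ are admissible.
\end{enumerate}
It is \emph{winding} if the orbit of $\beta_x$ returns to $\beta_x$ within $|w|$ steps, and \emph{simple} otherwise. An \emph{upper Christoffel word} is a lower Christoffel word for the permutation obtained by reversing both orders. A \emph{Christoffel word} is a lower or an upper one.
\end{definition}

The first condition says that $xwy$ codes a discrete orbit from the first point of $I_x$ to the first point of $I_y$. The admissibility in the second concerns only two factors of length two, and it is automatic for symmetric permutations. Lemma \ref{lem:chr} below shows that being winding does not depend on the choice of $\lambda$.

\begin{example}
Let $a<_Db$ and $b<_Aa$. A lower Christoffel word has $x=a$ and $y=b$. For $\lambda=(p,q)$, the map $T_\lambda$ adds $q$ modulo $p+q$, and $awb$ codes a whole number of turns of the orbit of $0$. So we recover the Christoffel words of \cite{Fi12}, and the simple ones are the primitive ones.
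\end{example}

\begin{example}\label{ex:three}
Let $\sigma$ be symmetric with $a<_Db<_Dc$, and let $\lambda=(2,1,1)$. Then $T_\lambda$ is the cycle $0\mapsto2\mapsto1\mapsto3\mapsto0$, coded by $abac$. It gives the simple lower Christoffel words $ab$, $abac$, $bac$ and $bacab$. It also gives winding ones, such as $abacab$ and $bacabac$.
\end{example}

Three lemmas prepare the main theorem. In all of them $s,t$ are letters and $w$ is a word of length $n\ge1$.

\begin{lemma}\label{lem:period}
Suppose $sw,wt\in L$. Then $swt\notin L$ if and only if $w$ has a period $k$ such that either
\begin{equation}\label{eq:conflict}
w_k>_As\quad\text{and}\quad w_{n-k+1}>_Dt,
\end{equation}
or $w_k<_As$ and $w_{n-k+1}<_Dt$.
\end{lemma}

\begin{proof}
The word $swt$ is admissible, so by Theorem \ref{theor:order} it is outside $L$ exactly when it violates the order condition. The two factors in a violation cannot both lie in $sw$, or both in $wt$. Hence they are a prefix $suw_{n-k+1}$ and a suffix $w_kut$, where $|u|=n-k$ and $k$ is a period of $w$.\qed
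\end{proof}

\begin{lemma}\label{lem:chr}
Let $\lambda\in\N^\Sigma$, and let $w$ lead from $\xi_0=\beta_s+\lambda_s$ to $\xi_n=\gamma_t+\lambda_t$. If $sw$ and $wt$ are admissible, then $sw,wt\in L$. Moreover, in that case $swt\notin L$ if and only if $\xi_k=\xi_0$ for some $1\le k\le n$.
\end{lemma}

\begin{proof}
Since $w\in L$, a violation of the order condition in $sw$ would involve a prefix $sub$ and a factor $w_mub'$, with $w_m\ne s$ and $b\ne b'$. If $w_m<_As$, then $\xi_m<\xi_0$, so $b'<_Db$. If $w_m>_As$, then $\xi_m\ge\xi_0$, so $b'>_Db$. There is thus no violation, and $sw\in L$ by Theorem \ref{theor:order}. Symmetrically, $wt\in L$.

Every period $k$ of $w$ satisfies
\begin{equation}\label{eq:drift}
\xi_k-\xi_0=\xi_n-\xi_{n-k},
\end{equation}
because the prefix and the suffix of length $n-k$ are equal. If \eqref{eq:conflict} holds, then $\xi_k\ge\xi_0$ and $\xi_{n-k}\ge\xi_n$, so $\xi_k=\xi_0$. The other alternative of Lemma \ref{lem:period} gives $\xi_k<\xi_0$ and $\xi_{n-k}<\xi_n$, which contradicts \eqref{eq:drift}. Conversely, if $\xi_k=\xi_0$, then $k$ is a period and $\xi_{n-k}=\xi_n$, so \eqref{eq:conflict} holds.\qed
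\end{proof}

\begin{lemma}\label{lem:close}
Suppose $sw,wt\in L$, and that $w$ has a period satisfying \eqref{eq:conflict}. Let $k$ be the least such period, and put $x=w_k$ and $y=w_{n-k+1}$. Then $xwy$ is a winding lower Christoffel word. No letter of $w$ lies strictly between $s$ and $x$ for $<_A$, or strictly between $t$ and $y$ for $<_D$.
\end{lemma}

\begin{proof}
Let $z=w_1\cdots w_k$. At a point of $C(w)$ with $\xi_0\in J_s$, we have $\tau_z=\xi_k-\xi_0>0$. At a point with $\xi_n\in I_t$, we have $\tau_z=\xi_n-\xi_{n-k}<0$. By convexity, $\tau_z=0$ at some point of $C(w)$. There the orbit of $\xi_0$ is periodic, and we restrict to it. We obtain a discrete exchange $T_\lambda$ whose only cycle is $\{\xi_1,\dots,\xi_k\}$, with
\[
\xi_0=\xi_k\in J_x,\qquad \xi_n=\xi_{n-k}\in I_y.
\]

We claim that $\xi_0=\beta_s+\lambda_s$. Otherwise the integer $\beta_s+\lambda_s$ is a point $\xi_m<\xi_0$ with $0<m<k$, and $w_m>_As$. If $w_{m+1}\cdots w_n$ is not a prefix of $w$, the first disagreement gives a prefix $sub$ and a factor $w_mub'$ of $sw$ with $b'<_Db$. This violates the order condition. So $m$ is a period of $w$. By \eqref{eq:drift} we get $\xi_{n-m}>\xi_n$, whence $w_{n-m+1}\ge_Dy>_Dt$. This contradicts the minimality of $k$, and proves the claim. Symmetrically, $\xi_n=\gamma_t+\lambda_t$.

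It follows that $\xi_0=\beta_x$ and $\xi_n=\gamma_y$, and that the letters strictly between $s$ and $x$, or between $t$ and $y$, have length zero. Finally $xwy\in L$, so $x^-w,wy^-\in L$ by Lemma \ref{lem:convex}. In particular these two words are admissible.\qed
\end{proof}

We come to the main result.

\begin{theorem}\label{theor:main}
For every alphabet and every permutation $\sigma$,
\[
\BS=\{w\mid xwy\text{ is a Christoffel word for }\sigma,\ x,y\in\Sigma\}.
\]
\end{theorem}

\begin{proof}
The empty word is bispecial. It also belongs to the right-hand side: take for $x$ the greatest letter for $<_A$, for $y$ the greatest letter for $<_D$, and for $\lambda$ the indicator vector of $\{x,y\}$. Now let $w\ne\epsilon$.

If $xwy$ is a lower Christoffel word, then $xwy\in L$. Lemma \ref{lem:chr}, with $s=x^-$ and $t=y^-$, gives $x^-w,wy^-\in L$. So $w$ is bispecial. Upper Christoffel words are treated by reflection.

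Conversely, let $w$ be bispecial. By Lemma \ref{lem:convex}, there are letters $x,y$ with $xw,x^-w,wy,wy^-\in L$. Suppose first that the four words $swt$, with $s\in\{x^-,x\}$ and $t\in\{y^-,y\}$, are in $L$. By the same lemma, $C(w)$ has a point with $\xi_0=\beta_x$ and $\xi_n=\gamma_y$. These points form a relatively open cone in a rational subspace, so one of them is integral. Hence $xwy$ is a lower Christoffel word.

Otherwise one of the four words $swt$ is outside $L$. By Lemma \ref{lem:period}, after a reflection if necessary, $w$ has a period satisfying \eqref{eq:conflict}. By Lemma \ref{lem:close}, $w$ is then the maximal internal factor of a Christoffel word.\qed
\end{proof}

The binary distinction between strictly and non-strictly bispecial words also carries over, as does the periodic form of the latter.

\begin{corollary}\label{cor:strict}
Let $xwy$ be a lower Christoffel word with $w\neq\epsilon$. Then $xwy$, $x^-wy$ and $xwy^-$ are in $L$, and $x^-wy^-\in L$ if and only if $xwy$ is simple. If $xwy$ is winding, then $w=z^mu$, where $m\ge1$, $z$ codes a cycle of a discrete exchange, $u$ is a proper prefix of $z$, and $xuy$ is a simple lower Christoffel word.
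\end{corollary}

\begin{proof}
The claim on $x^-wy^-$ is Lemma \ref{lem:chr}. Apply Lemma \ref{lem:period} with $s=x^-$ and $t=y$. Its first alternative gives $\xi_k\ge\xi_0$ and $\xi_{n-k}>\xi_n$, and its second gives $\xi_k<\xi_0$ and $\xi_{n-k}<\xi_n$. Both contradict \eqref{eq:drift}, so $x^-wy\in L$. Symmetrically, $xwy^-\in L$. For the last claim, let $z$ code one turn of the orbit of $\beta_x$, and divide $|w|$ by $|z|$.\qed
\end{proof}

\begin{remark}
Admissibility cannot be dropped from Definition \ref{def:chr}. Take $1<_D2<_D3<_D4$ and $2<_A4<_A1<_A3$. For $\lambda=(0,0,3,2)$, the word $w=33434$ leads from $\beta_4$ to $\gamma_3$. But $2w$ is not admissible, and $1w$ and $3w$ violate the order condition. So $w$ is not left special.
\end{remark}

\section{Enumeration of interval exchange words}\label{sec:En}

In this section $\sigma$ is \emph{irreducible}: no non-empty proper subset of $\Sigma$ is an initial segment of both orders. Let $\Theta_\sigma$ be the open convex cone of vectors $\theta\in\R^\Sigma$ such that $\beta_x(\theta)>0$ and $\gamma_y(\theta)<0$ whenever $x^-$ and $y^-$ exist. It contains the vector whose coordinate $c$ is the rank of $c$ for $<_D$ minus its rank for $<_A$. All the forms $\tau_c$ are positive on $\Theta_\sigma$.

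A \emph{connection} is a triple $\kappa=(x,w,y)$ such that $C(w)$ has a point with $\xi_0=\beta_x$ and $\xi_n=\gamma_y$. We then say that the corresponding $\lambda$ \emph{realizes} $\kappa$. Put $|\kappa|=|w|$, $P(\kappa)=P(w)$ and $\delta_\kappa=\beta_x+\tau_w-\gamma_y$. On $\Theta_\sigma$ we have
\begin{equation}\label{eq:delta}
0\le\tau_w<\delta_\kappa\le\tau_w+\tau_x+\tau_y.
\end{equation}
The same inequalities hold for any $w$, as soon as $x^-$ and $y^-$ exist. So the forms $\xi_0-\beta_x$ and $\xi_n-\gamma_y$ are always linearly independent. With Lemma \ref{lem:convex}, this shows that $(x,w,y)$ is a connection if and only if the four words of that lemma are in $L$. By Corollary \ref{cor:strict}, the connections with $w\neq\epsilon$ therefore correspond to the simple lower Christoffel words.

Let $Z(n)$ be the number of connections of length $n$. The next formula is an instance of Cassaigne's method of bispecial words \cite{Ca97}; compare \cite{CHT} for billiards.

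\begin{proposition}\label{prop:count}
For every $n\geq0$, one has
\[
L(n)=1+(d-1)n+\sum_{k=0}^{n-2}(n-1-k)Z(k).
\]
\end{proposition}

\begin{proof}
Let $w\in L$ have $l$ left extensions and $r$ right extensions. The hyperplanes $\xi_0=\beta_x$ are pairwise disjoint in $C(w)$ and cut it into $l$ parts. Exactly $r-1$ of the hyperplanes $\xi_n=\gamma_y$ meet $C(w)$, and they too are pairwise disjoint there. Each of them crosses one more part than there are connections $(x,w,y)$ with that $y$. So the number of words of $L$ of the form $xwy$ is $l+r-1$ plus the number of connections with middle word $w$. Summing over $w$ gives $L(n+2)-2L(n+1)+L(n)=Z(n)$, and $L(0)=1$, $L(1)=d$.\qed
\end{proof}

Given letters $x,y$ with predecessors and $P\in\N^\Sigma$, add a new letter $*$ just before $x$ for $<_A$ and just before $y$ for $<_D$. Let $T_{x,y,P}$ be the discrete exchange with lengths $P$ on $\Sigma$ and length $1$ on $*$.

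\begin{proposition}\label{prop:lattice}
A connection $(x,w,y)$ is determined by $x$, $y$ and $P(w)$. If $\sigma$ is symmetric, $Z(n)$ is the number of triples $(x,y,P)$ with $|P|=n$ for which $T_{x,y,P}$ is a single cycle.
\end{proposition}

\begin{proof}
In a realization of a connection, the points $\xi_0,\dots,\xi_n$ are distinct, since only $\xi_0$ is an endpoint of an interval $J_c$. Numbering them from left to right turns the cycle $\xi_0\mapsto\dots\mapsto\xi_n\mapsto\xi_0$ into $T_{x,y,P(w)}$. The word $w$ can be read from this cycle.

Conversely, if $T_{x,y,P}$ is a single cycle coded by $w*$, then $*w*$ satisfies the order condition. Replace the first $*$ by $x^-$ or $x$, and the last by $y^-$ or $y$. Every other letter compares with the new letter as it did with $*$, so the order condition persists. If $\sigma$ is symmetric, the four words so obtained are in $L$ by Theorem \ref{theor:order}.\qed
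\end{proof}

\begin{example}
For the symmetric permutation on three letters, $Z(0),\dots,Z(3)$ are $4,10,14,28$. Hence $L(1),\dots,L(5)$ are $3,9,25,55,113$.
\end{example}

To estimate $Z$ we use Rauzy induction \cite{Ra79}. From now on, permutations that differ by a renaming of the letters are identified. Let $\alpha$ and $\omega$ be the greatest letters for $<_D$ and $<_A$ respectively.

The \emph{top move} $\sigma\to\sigma'$ puts $\omega$ just after $\alpha$ in the arrival order. Its \emph{winner} is $\alpha$ and its \emph{loser} is $\omega$. The \emph{bottom move} puts $\alpha$ just after $\omega$ in the departure order, with winner $\omega$ and loser $\alpha$. The matrix $B$ of a move adds the coordinate of the loser to that of the winner. If $\lambda=B\lambda'$ with $\lambda'>0$, the first return map of $T_\lambda$ to $[0,|\lambda'|)$ is the exchange with permutation $\sigma'$ and lengths $\lambda'$. The \emph{Rauzy class} $\cR$ of $\sigma$ is the set of permutations reachable from $\sigma$ by moves. Each of its elements is the target of exactly one top move and one bottom move.

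We need the following classical facts \cite{Ma82,Ve82,Ve84}; see \cite{Yo10,Bo12} for expositions and \cite{MiNo13} for (F1).

\begin{description}
\item[(F1)] The map $(\sigma,\lambda)\mapsto(\sigma',\lambda')$ is ergodic for Lebesgue measure on $\cR\times\R_{>0}^d$.

\item[(F2)] Each triple $(\sigma,\lambda,\theta)$ with $\lambda>0$ and $\theta\in\Theta_\sigma$ is a \emph{presentation}, by zippered rectangles, of a translation surface $X$ with an outgoing horizontal separatrix $S$. Its \emph{base} is the initial segment of $S$ of length $|\lambda|$. The vertical flow returns to the base by $T_\lambda$, in time $\tau_c(\theta)$ on $I_c$. The vertical separatrices first meet the base at the points $\beta_x$ and $\gamma_y$, at distances $\beta_x(\theta)$ and $-\gamma_y(\theta)$ from the singularities. The numbers $\lambda_c-i\theta_c$ are the periods of an integral basis of the relative homology, and they are local coordinates.

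\item[(F3)] The class $\cR$ corresponds to a connected component $\widehat\cH$ of the space of pairs $(X,S)$. This is a cover, of finite degree $m$, of a connected component $\cH$ of a stratum of translation surfaces. Every $(X,S)\in\widehat\cH$ without horizontal saddle connections has a presentation. Two presentations of the same pair are related by finitely many moves, which act by $(\sigma,B\lambda,B\theta)\mapsto(\sigma',\lambda,\theta)$.

\item[(F4)] If $X$ has no vertical saddle connection, each horizontal saddle connection is the base of a unique presentation. The presentations whose base is a saddle connection are those with $|\theta|=0$.

\item[(F5)] The set of surfaces of area at most $1$ in $\cH$ has finite Lebesgue measure $\vol(\cH)$ in the coordinates $(\lambda,\theta)$. For almost every $\theta$ the moves can be run backwards forever, and from any step on, the products of their matrices eventually have only positive entries.
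\end{description}

Here singularities include marked points and are not labelled. The last assertion is the usual consequence of the ergodicity of the Teichm\"uller flow. Let $\cE$ be the set of permutations whose surfaces lie in $\cH$, that is, the extended Rauzy class of $\sigma$.

\begin{theorem}\label{theor:asym}
For every irreducible permutation on $d$ letters,
\[
\sum_{k\le n}Z(k)\sim\frac{\#\cE}{(d!)^2\vol(\cH)}\,n^d
\qquad\text{and}\qquad
L(n)\sim\frac{\#\cE}{d!\,(d+1)!\,\vol(\cH)}\,n^{d+1}.
\]
\end{theorem}

The plan of the proof comes from the counting of curves by Mirzakhani \cite{Mi08} and of discrete exchanges by Delecroix, Goujard, Zograf and Zorich \cite{DGZZ}. Ergodicity forces limit measures to be multiples of Lebesgue measure, and a second count determines the multiple.

Let $\sigma\to\sigma'$ be a move, and let $\psi$ be the morphism that sends the loser to $\omega\alpha$ and fixes the other letters. The \emph{child} of a connection $\kappa'=(x,w,y)$ of $\sigma'$ is $\kappa=(x,\psi(w),y)$, with two exceptions. For a top move with $x=\omega$, the middle word is $\alpha\psi(w)$. For a bottom move with $y=\alpha$, it is $\psi(w)\omega$.

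\begin{lemma}\label{lem:child}
Taking children is an injection from the connections of $\sigma'$ to those of $\sigma$. Moreover:
\begin{enumerate}
\item $P(\kappa)-BP(\kappa')$ is zero or the unit vector of the winner;
\item if the winner occurs at least two more times than the loser in a connection of $\sigma$, then that connection is a child;
\item $\delta_\kappa\circ B=\delta_{\kappa'}$;
\item $B^{-1}\Theta_\sigma$ is the part of $\Theta_{\sigma'}$ where $|\theta|>0$ for a top move, and where $|\theta|<0$ for a bottom move.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, consider a top move. Write $\lambda=B\lambda'$, and use primes for the forms of $\sigma'$ evaluated at $\lambda'$. Then
\[
\gamma'_c=\gamma_c\ \text{ for all }c,\qquad \beta'_c=\beta_c\ \text{ for }c\ne\omega,\qquad
\beta'_\omega=\beta_\omega+\tau_\alpha,\qquad|\lambda'|=\beta_\omega.
\]
These identities give 3 and 4. If $\lambda'>0$, the point $\beta_\omega$ is interior to $I_\alpha$, and one step of the return map on the letter $c$ consists of the steps $\psi(c)$ of $T_\lambda$. So the children are exactly the connections realized by some $\lambda$ with $\lambda_\alpha>\lambda_\omega$. Injectivity and 1 follow from the definition. If $\lambda_\alpha\le\lambda_\omega$, then $I_\alpha\subseteq J_\omega$, so every non-initial $\alpha$ in a coding is preceded by $\omega$. This gives 2.\qed
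\end{proof}

Consider the connections of all the permutations in $\cR$. Each has two children. Call $\kappa$ \emph{full} if $P(\kappa)>0$. The children of a full connection are full and strictly longer, and in each of them the winner occurs more often than the loser. So a full connection has at most one full parent. The full connections thus form a forest, whose \emph{roots} are those without a full parent.

For a connection $\kappa$ of $\sigma$, define its \emph{mass} by
\[
M(\kappa)=\Leb\{\theta\in\Theta_\sigma\mid\delta_\kappa(\theta)\le1\}.
\]
By parts 3 and 4 of Lemma \ref{lem:child}, the mass of a connection is the sum of the masses of its two children.

\begin{lemma}\label{lem:mass}
The total mass of the roots is $m\,\#\cE/d!$.
\end{lemma}

\begin{proof}
Consider triples $(\sigma,\kappa,\theta)$, where $\sigma\in\cR$, $\kappa$ is a connection of $\sigma$, and $\theta\in\Theta_\sigma$ has rationally independent coordinates. By Lemma \ref{lem:child}, each triple has exactly one child triple, selected by the sign of $|\theta|$, with vector $B\theta$. Call two triples equivalent if they have a common descendant.

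Along the descendants of a triple, $\delta_\kappa(\theta)$ is constant. At each step, the vector of return times $(\tau_c(\theta))_c$ of the parent is the image of that of the child under the transpose of $B$. So by (F5), for almost every $\theta$, the return times tend to $0$. By \eqref{eq:delta} the word is eventually non-empty, and by (F5) again it is eventually full. Thus almost every class contains a triple whose connection is a root. This triple is unique, because full parents are unique.

Given a triple, choose $\lambda$ realizing $\kappa$. The surface presented by $(\sigma,\lambda,\theta)$ has no horizontal saddle connection, and on it $\kappa$ is a vertical saddle connection of length $\delta_\kappa(\theta)$. Turn the surface clockwise by a right angle. By (F4), $\kappa$ becomes the base of a presentation $(\varsigma,\ell,\eta)$ with
\[
\varsigma\in\cE,\qquad|\eta|=0,\qquad|\ell|=\delta_\kappa(\theta).
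\]
We also record which of the $m$ possible separatrices of this presentation is $S$. The vectors $\theta$ and $\ell$ express the same cohomology class in two integral bases, so they differ by an element of $\mathrm{GL}_d(\mathbb Z)$.

The vectors $\lambda$ realizing $\kappa$ form a convex set. As $\lambda$ moves in it, the imaginary periods are fixed and $\kappa$ stays vertical. Since presentations are local coordinates, $(\varsigma,S,\ell)$ is locally constant, hence constant. Passing to the child changes neither the surface nor the saddle connection. So $(\varsigma,S,\ell)$ depends only on the class of the triple.

Conversely, fix $(\varsigma,S,\ell)$, with $\ell>0$ rationally independent. Each $\eta$ in the non-empty convex set $\{\eta\in\Theta_\varsigma\mid|\eta|=0\}$ gives, after turning back, a pair $(X,S)\in\widehat\cH$. This pair has a distinguished vertical saddle connection and no horizontal one. By (F2) and (F3), it determines one class of triples. This class is locally constant in $\eta$, hence independent of $\eta$.

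The two constructions are inverse to each other. Up to null sets, they give a bijection between the root triples and $m\,\#\cE$ copies of $\R_{>0}^d$. It is unimodular on each of countably many pieces, so it preserves measure. It carries $\delta_\kappa(\theta)$ to $|\ell|$, and the simplex $|\ell|\le1$ has volume $1/d!$.\qed
\end{proof}

\begin{proof}[of Theorem \ref{theor:asym}]
For $\sigma\in\cR$, let $\mu_N^\sigma$ be the measure that puts weight $N^{-d}$ at $P(\kappa)/N$ for each connection $\kappa$ of $\sigma$. By Proposition \ref{prop:lattice}, at most $(d-1)^2$ connections share a Parikh vector. So every sequence of integers $N\to\infty$ has a subsequence along which each $\mu_N^\sigma$ converges vaguely to a measure with a bounded density $f_\sigma$.

Parts 1 and 2 of Lemma \ref{lem:child} give $f_\sigma(B\lambda)=f_{\sigma'}(\lambda)$ for almost every $\lambda>0$ and for every move. By (F1), all the $f_\sigma$ equal one constant $\rho$. We now compute $\rho$.

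For $\lambda>0$, put
\[
h_\sigma(\lambda)=\Leb\Big\{\theta\in\Theta_\sigma\ \Big|\ \sum_c\lambda_c\tau_c(\theta)\le1\Big\}.
\]
The sum is the area of the surface. The set is bounded, since $\beta_c\le\tau_c$ and $-\gamma_c\le\tau_c$ on $\Theta_\sigma$. The function $h_\sigma$ is non-increasing in each variable and homogeneous of degree $-d$, hence continuous. By \eqref{eq:delta}, a full connection satisfies
\begin{equation}\label{eq:squeeze}
h_\sigma\big(P(\kappa)+(2,\dots,2)\big)\le M(\kappa)\le h_\sigma\big(P(\kappa)\big).
\end{equation}
Almost every pair $(X,S)$ has exactly one presentation whose base is longer than $1$ and has length at most $1$ after one move. Hence
\begin{equation}\label{eq:V}
\sum_{\sigma\to\sigma'}\ \int_{|\lambda|\le1<|B\lambda|}h_\sigma(B\lambda)\,d\lambda=m\vol(\cH)<\infty.
\end{equation}

Let $F(N)$ be the total mass of the children $\kappa$ of full connections $\kappa'$ with $|\kappa'|\le N<|\kappa|$. By conservation of mass, $F(N)$ is the total mass of the roots of length at most $N$. So $F(N)\to m\,\#\cE/d!$ by Lemma \ref{lem:mass}.

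We evaluate $F(N)$ in a second way, one move at a time. Fix $\nu>0$ and write $P=P(\kappa')$. For the terms with $\min_cP_c>\nu N$, \eqref{eq:squeeze} gives $N^dM(\kappa)=h_\sigma(BP/N)+o(1)$ uniformly. Also $|\kappa|=|BP|+O(1)$. Along our subsequence, the sum of these terms therefore tends to $\rho$ times the corresponding integral in \eqref{eq:V}, restricted to $\min_c\lambda_c>\nu$.

It remains to bound the other terms. Let $b$ be the loser, so that $|P|\le N<|P|+2P_b$. Every $\lambda$ in the cube $P-[0,\frac12]^d$ satisfies
\[
M(\kappa)\le h_\sigma(B\lambda)\qquad\text{and}\qquad|\lambda|\le N<|\lambda|+(d+4)\lambda_b.
\]
The cubes of distinct vectors $P$ are disjoint. After rescaling by $N$, the terms with $\min_cP_c\le\nu N$ thus contribute at most
\[
2^d(d-1)^2\int_{\Omega\cap\{\min_c\lambda_c\le\nu\}}h_\sigma(B\lambda)\,d\lambda,
\]
where $\Omega=\{\lambda>0\mid|\lambda|\le1<|\lambda|+(d+4)\lambda_b\}$.

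In polar coordinates over the simplex $|\lambda|=1$, the radial integral over $\Omega$ produces the factor $\log(1+(d+4)\lambda_b)$. The one in \eqref{eq:V} produces $\log(1+\lambda_b)$. The first factor is at most $d+4$ times the second, so $h_\sigma(B\lambda)$ is integrable on $\Omega$. Hence the bound tends to $0$ with $\nu$, uniformly in $N$.

We conclude that $\rho\,m\vol(\cH)=m\,\#\cE/d!$. As $\rho$ does not depend on the subsequence, $\mu_N^\sigma$ converges to $\rho$ times Lebesgue measure. Evaluating on the simplex $|\lambda|\le1$ gives $\sum_{k\le n}Z(k)\sim\rho n^d/d!$. Proposition \ref{prop:count} then gives $L(n)\sim\rho n^{d+1}/(d+1)!$.\qed
\end{proof}

For the symmetric permutation, $\cH$ is the hyperelliptic component and $\#\cE=2^{d-1}-1$ \cite{Ra79,Bo12}. Put $q_d=\pi^d$ for even $d$ and $q_d=2\pi^{d-1}$ for odd $d$. The volumes computed by Athreya, Eskin and Zorich \cite{AEZ}, with unlabelled singularities, are
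\[
2d\vol(\cH)=\frac{2q_d}{(d+1)!}\cdot\frac{(d-3)!!}{(d-2)!!},
\]
where $0!!=(-1)!!=1$. The factor $2d$ converts our volume to the usual normalization on surfaces of area one.

The cases $d=2,3$ can be seen directly. The tori of area at most $A$ with one marked point have volume $\pi^2A^2/12$. So those of area at most $1$ with two unlabelled marked points have volume $\frac12\int_0^1A\cdot\frac{\pi^2A}{6}\,dA=\pi^2/36$.

\begin{corollary}\label{cor:sym}
For the symmetric permutation on $d\ge2$ letters,
\[
L(n)\sim\frac{2^{d-1}-1}{(d-1)\,\big((d-3)!!\big)^2\,q_d}\;n^{d+1}.
\]
In particular, the number of three interval exchange words of length $n$ is asymptotic to $3n^4/(4\pi^2)$.
\end{corollary}

\section{Minimal forbidden words}\label{sec:MF}

We return to an arbitrary permutation. By Theorem \ref{theor:order}, all letters are in $L$, and the minimal forbidden words of length two are the pairs \eqref{eq:adm}. The longer ones come from winding Christoffel words.

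\begin{theorem}\label{theor:mf}
Let $s,t\in\Sigma$ and $w\ne\epsilon$. Then $swt\in\MF$ if and only if $sw$ and $wt$ are admissible and, possibly after reversing both orders, there is a winding lower Christoffel word $xwy$ such that:
\begin{enumerate}
\item $s<_Ax$, and no letter $c$ of $w$ satisfies $s<_Ac<_Ax$;
\item $t<_Dy$, and no letter $c$ of $w$ satisfies $t<_Dc<_Dy$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $swt\in\MF$, then $sw,wt\in L$, and the conclusion follows from Lemmas \ref{lem:period} and \ref{lem:close}.

Conversely, restrict the exchange defining $xwy$ to the orbit of $\beta_x$. Since $xwy$ is winding, the letters of positive length are now exactly those of $w$. Hence $\beta_x=\beta_s+\lambda_s$ and $\gamma_y=\gamma_t+\lambda_t$. By Lemma \ref{lem:chr}, $sw,wt\in L$ and $swt\notin L$.\qed
\end{proof}

For two letters this is the description in \cite{Fi12}: the minimal forbidden words are the words $ywx$ with $xwy$ a non-primitive Christoffel word. In Example \ref{ex:three}, the winding word $abacab$ gives the minimal forbidden word $bbacaa$.

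\begin{corollary}
For every permutation on $d$ letters, $\sum_{k\le n}\MF(k)=O(n^d)$. If the permutation is irreducible, then $\sum_{k\le n}\BS(k)$ lies between two positive multiples of $n^d$ for all large $n$.
\end{corollary}

\begin{proof}
After restriction to its orbit, a winding lower Christoffel word $xwy$ with $|w|\le n$ is determined by $x$, $y$, a vector $\lambda\in\N^\Sigma$ with $k=|\lambda|\le n$, and a number of complete turns, which is at most $n/k$. There are $O(\sum_{k\le n}k^{d-1}n/k)=O(n^d)$ such words. This bounds the number of minimal forbidden words, by Theorem \ref{theor:mf}.

By Theorem \ref{theor:main}, every other non-empty bispecial word is the middle word of a connection, for $\sigma$ or for its reflection. Conversely, the middle word of a connection is bispecial, and it belongs to at most $(d-1)^2$ connections. The second claim now follows from Theorem \ref{theor:asym}.\qed
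\end{proof}

For $d=2$, Fici gives closed formulae for $\BS(n)$ and $\MF(n)$ in terms of Euler's function. We have not obtained closed formulae for these numbers when $d\ge3$.

\end{document}
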